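# Exact realization of well-mixed Lagrangian models by incompressible random velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lagrangian stochastic models are meant to describe tracers in an incompressible random flow, but their derivation from such a flow has relied on a Markovian approximation. We show that the relation can be made exact. Given any smooth well-mixed Langevin model in a three-dimensional periodic box, a time $T$ and an arbitrarily small cutoff $\delta>0$, we construct a random velocity field with smooth, divergence-free realizations. Its tracers have exactly the joint distribution of positions and velocities predicted by the model, at any set of times in $[0,T]$ at least $\delta$ apart. The statistics may be inhomogeneous, non-stationary and non-Gaussian, and the noise may be multiplicative. The well-mixed condition is therefore sufficient, as well as necessary, for kinematic realizability, and incompressibility cannot be used to reduce the non-uniqueness of the drift.

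## I. Introduction

A Lagrangian model replaces the motion of a tracer in a turbulent flow by a Langevin equation for its position and velocity $Z=(X,V)$:
$$
dX=V\,dt,\qquad dV=a(Z,t)\,dt+dw,\qquad \langle dw^i dw^j\rangle=B^{ij}(Z,t)\,dt. \tag{1}
$$
Thomson [1] observed that, in an incompressible flow, uniformly distributed tracers must stay uniform and must sample the Eulerian velocity PDF $\rho_E$. This gives the well-mixed condition
$$
\partial_t\rho_E=L^*\rho_E,\qquad L=v\cdot\nabla_x+a\cdot\nabla_v+\tfrac12 B:\nabla_v\nabla_v . \tag{2}
$$
The condition leaves part of the drift free, and further selection and consistency criteria have been proposed [2–5]. It is, moreover, only a necessary condition. It concerns one instant at a time, and does not say whether any ensemble of incompressible flows has tracers obeying Eqn. (1).

Olla and Paradisi [6] approached this question from the side of the flow. They considered random fields with linearly scaling structure functions and additive noise, imposed a generalized well-mixed condition on their local structure, and obtained a well-mixed model by treating the trajectories as Markovian. Two difficulties remain. The first is that the model does not give the true tracer statistics: they report an error of about 15% in the Lagrangian correlation time, and ask which global structure would make the approximation best. The second is that the proposed global field is not incompressible. In the isotropic case (Section VIII of [6]), its longitudinal and transverse correlations are $f=e^{-2r/3l}$ and $g=e^{-r/l}$, which satisfy the relation $g=f+rf'/2$ only to first order in $r$.

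Later synthetic fields have realistic space-time correlations [7] and pair dispersion [8], or match inhomogeneous Reynolds stresses asymptotically [9] or by numerical iteration [10]. They do not prescribe the law of a trajectory.

The closest mathematical result concerns Brenier's generalized flows [11], which are path ensembles with uniform concentration. Shnirelman [12] proved that they can be approximated, together with their action, by smooth incompressible flows (see also [13]). This is a weak approximation and yields no equality of PDFs. Exact representations of a single transition kernel by random maps are also known [14,15], but they involve neither velocities nor a continuum of times.

We prove here that every smooth well-mixed model is exact for some incompressible random field, on any finite time interval, at all time lags above an arbitrarily small cutoff. Such a cutoff is physically natural, since Eqn. (1) is not meant to hold below the Kolmogorov time. To our knowledge, this converse of Thomson's criterion is new. The idea is to split the model ensemble into pieces of bounded speed and to approximate each piece by true flows. The error made on one piece is then converted, exactly, into a small change of statistical weights on the next.

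The plan is the following. Section II states the result. Section III treats the approximation by flows and Section IV the removal of fast trajectories. The weights are determined in Sections V and VI, and the field is assembled in Section VII. Applications and conclusions follow in Sections VIII and IX. Two technical steps are carried out in the appendices.

## II. Characterization of the models and of the result

We work in the box $\mathbb T=\mathbb R^3/\mathbb Z^3$ and write $z=(x,v)$. The model is given on an interval slightly larger than $[0,T]$, which by choice of the time unit is $[-2,T+2]$. We make two assumptions.

**(H1)** The coefficients are smooth, and $B$ is symmetric and positive definite. The functions $a$, $B$, $B^{-1}$ and each of their derivatives are bounded by some power of $1+|v|$.

**(H2)** The model is well mixed: started from $\rho_E$, it does not explode and has PDF $\rho_E(z,t)$ at all times. Here $\rho_E$ is smooth and positive, $\int\rho_E\,dv=1$, and each moment $\int|v|^m\rho_E\,dz$ is bounded in time.

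Let $\mu$ be the law of the model trajectories and $p$ their transition density, which is smooth by Hörmander's theorem [16].

**Main result.** *For every $\delta>0$ there is a random field $u$ on $\mathbb T\times[0,T]$, with $C^\infty$ divergence-free realizations, having the following property. Let $\dot X=u(X,t)$, with $X_0$ uniform and independent of $u$, and let $V=\dot X$. For every $n\ge1$ and all times $0\le t_1<\dots<t_n\le T$ with $t_{j+1}-t_j\ge\delta$, the joint PDF of $Z_{t_1},\dots,Z_{t_n}$ is*
$$
\rho_E(z_1,t_1)\prod_{j=1}^{n-1}p(z_j,t_j;z_{j+1},t_{j+1}). \tag{3}
$$
*With $x_1$ held fixed, Eqn. (3) gives the statistics of a tracer released at $(x_1,t_1)$, for every $x_1$.*

One field serves for all choices of the times. The case $n=1$ says that $u(x,t)$ has PDF $\rho_E$ at every point. The value $\delta=0$ is impossible for smooth fields, since their Lagrangian velocities are differentiable and those of Eqn. (1) are not.

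*Trajectory ensembles*

We may take $\delta\le1$. Set $J=[-1,T+1]$. For $i=0,1,2$, let $\mathcal T_i$ be the set of tuples of times in $[-i/2,T+i/2]$ whose mutual distances are at least $(1-i/4)\delta$. These tuples have at most $N<\infty$ entries. The main result concerns $\mathcal T_0$; the two larger sets leave room for smoothing and cutoffs.

An *ensemble* is a finite, possibly signed, measure $\sigma$ on $C^1$ trajectories. Its $n$-time densities are written $\rho_n[\sigma]$. We say that $\sigma$

- is *uniform* if its position density is constant at each time in $J$;
- is *regular* if all $\rho_n[\sigma]$ are smooth in all variables for times in $\mathcal T_2$;
- has *speed at most $R$* if it is carried by trajectories with $|V|\le R$;
- is *realizable* if it is a positive multiple of the law of a uniformly released tracer in a random smooth divergence-free field on $[-\frac12,T+\frac12]$.

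The smooth densities of an ensemble of bounded speed are symmetric in the pairs $(z_j,t_j)$. They obey a consistency relation and, because $\dot X=V$, a continuity equation in each pair:
$$
\int\rho_n\,dz_n=\rho_{n-1},\qquad \mathcal C\rho_n=0,\qquad 
\mathcal Cf:=\partial_t\!\int f\,dv+\nabla_x\cdot\!\int vf\,dv . \tag{4}
$$
Here $\rho_0$ is the total mass. We write $\|\cdot\|_l$ for the largest $C^l$ norm of a family of densities, with times in $\mathcal T_1$.

## III. Approximation by incompressible flows

*Approximation in the mean*

For positive ensembles of equal mass, define
$$
D(\sigma,\nu)=\inf\Big\langle\int_J|Z_t-Z'_t|\,dt\Big\rangle ,
$$
where the infimum is over couplings. Appendix A proves the following variant of Shnirelman's theorem, whose speed bound we shall need.

*A uniform probability law $\nu$ of speed at most $R$ is the limit, in $D$, of tracer laws of smooth divergence-free fields on $\mathbb T\times J$ with $|u|\le R+\frac12$.*

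*Approximation of the PDFs*

This weak statement can be made strong.

*If $\nu$ is positive, uniform, regular and of speed at most $R$, then for every $l$ there are realizable ensembles $\lambda$, of the same mass and of speed at most $R+1$, with $\|\rho[\lambda]-\rho[\nu]\|_l$ arbitrarily small.*

We may normalize the mass to one. Let $\tau(t)=t+\epsilon\tau_1(t)$ and $\xi(t)=\epsilon\xi_1(t)$, where $\tau_1$ is a scalar and $\xi_1$ a vector polynomial of degree $2N-1$. Their coefficients are random, with a smooth compactly supported joint density. Let $S\sigma$ be the law of $X(\tau(t))+\xi(t)$, where $X$ has law $\sigma$ and is independent of $(\tau,\xi)$. For small $\epsilon$, $\tau$ is increasing and maps $\mathcal T_1$ into $\mathcal T_2$.

If $\sigma$ is the tracer law of $u$, then $S\sigma$ is that of the divergence-free field
$$
\dot\tau(t)\,u\big(x-\xi(t),\tau(t)\big)+\dot\xi(t).
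$$
Hence $S\sigma$ is realizable, with speed at most $R+1$ if $|u|\le R+\frac12$ and $\epsilon$ is small.

Now $\rho_n[S\nu]$ is the average of $\prod_j\dot\tau(t_j)^{-3}$ times $\rho_n[\nu]$, evaluated at the arguments
$$
x_j-\xi(t_j),\qquad \big(v_j-\dot\xi(t_j)\big)/\dot\tau(t_j),\qquad \tau(t_j).
$$
By regularity, it tends to $\rho_n[\nu]$ in $C^l$ as $\epsilon\to0$.

Fix $\epsilon$. By Hermite interpolation, the values of $\tau,\dot\tau,\xi,\dot\xi$ at $n\le N$ distinct times are a surjective affine function of the coefficients. They therefore have a compactly supported joint density $k$, smooth in its arguments and in the $t_j$. With $k$ periodized in space,
$$
\rho_n[S\sigma]=\int ds\,d\dot s\;\Big\langle k\big((s_j,\ \dot s_j,\ x_j-X_{s_j},\ v_j-\dot s_jV_{s_j})_{j\le n};\,t_1,\dots,t_n\big)\Big\rangle_\sigma .
$$
Every derivative of the integrand in $(z_j,t_j)$ is Lipschitz in the $Z_{s_j}$. Thus
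$$
\|\rho[S\sigma]-\rho[S\nu]\|_l\le C_{\epsilon,l}\,D(\sigma,\nu).
$$
We choose first $\epsilon$, then $\sigma$, and set $\lambda=S\sigma$.

## IV. Removal of the fast trajectories

Let $K\ge0$ be smooth on $(-\infty,1)$, zero on $(-\infty,0]$, and equal to $(1-s)^{-4}$ for $\frac12\le s<1$. For $R\ge1$, define the weight
$$
\chi_R=\exp\Big(-\int_{-2}^{T+2}K(|V_t|-R)\,dt\Big), \tag{5}
$$
with $\chi_R=0$ if the speed reaches $R+1$. This amounts to killing the particles at rate $K$. We have $\chi_R\le\chi_{R'}$ for $R'\ge R+1$, and $\chi_R\to1$ almost surely as $R\to\infty$. Appendix B proves the following.

*The ensemble $\chi_R\mu$ is regular, and its position density $m_R(x,t)$ tends to $1$ in $C^\infty(\mathbb T\times J)$ as $R\to\infty$.*

Let $p_R$ be the transition density of the killed process. It is strictly positive between two points that can be joined, in the given time, by a smooth path with $\dot x=v$ and $|v|<R+1$. This is the usual consequence of the support theorem and Bony's maximum principle [17].

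We fix a time $\omega$ such that $7\omega<\delta/2$ and the length of $J$ is $(4M+1)\omega$, with $M$ an integer. From now on $R\ge3/\omega$. Any two positions in $\mathbb T$ are less than a unit apart, so
$$
p_R(z,s;z',t)>0\qquad\text{for } |v|,|v'|<R+1,\quad t-s\ge\omega/3. \tag{6}
$$

## V. Determination of the one-time weights

Fix a smooth even probability density $\pi(v)$ supported in $|v|<1$. It is also a probability density in phase space. Let $\mathcal A_R$ be the space of smooth functions $r(z,t)$, $t\in J$, supported in $|v|\le R$ and satisfying $\mathcal Cr=0$. Their mass $\int r\,dz$ is constant in time, and $\pi\in\mathcal A_R$.

Consider the killed process on a segment $[\alpha,\beta]$, started from $\pi$ and weighted at the end by $\pi(V_\beta)$. Let $Q$ be its normalized law. This is a Doob transform, hence a Markov diffusion. It has noise $B$, drift $a+B\nabla_v\log h$ and density $q\propto fh$, where
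$$
f(z,t)=\int\pi(v')\,p_R(z',\alpha;z,t)\,dz',\qquad 
h(z,t)=\int p_R(z,t;z',\beta)\,\pi(v')\,dz'. \tag{7}
$$
Call its generator $L_Q$. Let $[s_0,s_1]\subset J$ lie inside the segment, at distance at least $\omega/3$ from both ends. By Eqn. (6), $f$ and $h$ are smooth and positive there for $|v|<R+1$.

*For each $r\in\mathcal A_R$ there is a functional $g[r]$ of the trajectory on $[s_0,s_1]$, linear in $r$, such that for all test functions $\varphi$*
$$
|g[r]|\le C\|r\|_{C^4},\qquad 
\langle g[r]\,\varphi(Z_t)\rangle_Q=\int r(z,t)\varphi(z)\,dz,\qquad s_0\le t\le s_1. \tag{8}
$$

The bound on $g$ is the essential point, since it allows a small $g$ to be added to a positive weight without changing the sign.

To prove Eqn. (8), set $\psi(z,s)=\langle\varphi(Z_t)|Z_s=z\rangle_Q$, so that $(\partial_s+L_Q)\psi=0$ for $s<t$. For any smooth $F$ with compact support in $|v|<R+1$, integration by parts gives
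$$
\int F(t)\,\varphi\,dz=\int F(s_0)\,\psi(s_0)\,dz+\int_{s_0}^t\!ds\int\psi\,(\partial_s-L_Q^*)F\,dz. \tag{9}
$$
The velocity integral of $(\partial_t-L_Q^*)r$ is $\mathcal Cr=0$. Bogovskii's operator [18] inverts the divergence on zero-mean functions in a ball, keeping the support in the ball and losing no derivatives. It provides a vector $c(z,t)$, linear in $r$ and supported in $|v|\le R$, with
$$
(\partial_t-L_Q^*)r=-\nabla_v\cdot(qBc),\qquad \|c\|_{C^2}\le C\|r\|_{C^4}. \tag{10}
$$

The Itô integral $\int c\cdot dw$ would produce the required change of PDF, but it is unbounded. As in Gyöngy's mimicking argument [19], however, only the conditional mean of the integrand given $Z_t$ matters. We use this freedom to make the integral bounded.

Let $y(v)$ be smooth, equal to $v$ for $|v|\le R$ and zero for $|v|\ge R+\frac12$. Define the bounded vector process
$$
\eta_t=y(V_{s_0})+\int_{s_0}^t b(Z_s,s)\,ds,\qquad b=q^{-1}(\partial_t-L_Q^*)(qy).
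$$
Equation (9), with $F=qy$, says precisely that
$$
\langle\eta_t|Z_t\rangle_Q=y(V_t). \tag{11}
$$
Now apply Itô's formula to $Y_t=(V_t-\eta_t)\cdot c(Z_t,t)$. With $dw$ the noise under $Q$, we find $dY=H\,dt+\theta\cdot dw$, where
$$
H=(\partial_t+L_Q)(v\cdot c)-\eta\cdot(\partial_t+L_Q)c-b\cdot c,\qquad 
\theta_j=c_j+(V-\eta)\cdot\partial_{v^j}c .
$$
The martingale
$$
\mathcal M_t=\int_{s_0}^t\theta\cdot dw=Y_t-Y_{s_0}-\int_{s_0}^tH\,ds
$$
is thus bounded by $C\|c\|_{C^2}$, while Eqn. (11) gives $\langle\theta_t|Z_t\rangle_Q=c$. We set
$$
g[r]=(r/q)(Z_{s_0},s_0)+\mathcal M_{s_1}. \tag{12}
$$
Since $\psi(Z_s,s)$ is also a bounded martingale, Eqn. (10) yields
$$
\langle\mathcal M_{s_1}\varphi(Z_t)\rangle_Q
=\int_{s_0}^t\langle\theta\cdot B\nabla_v\psi\rangle_Q\,ds
=\int_{s_0}^t\!ds\int\psi\,(\partial_s-L_Q^*)r\,dz .
$$
Equation (9), with $F=r$, now proves Eqn. (8).

We also need the weighted density outside $[s_0,s_1]$. For $t>s_1$, it is $r(s_1)$ propagated by the forward kernel of $Q$, which by Eqn. (7) does not depend on $\alpha$. For $t<s_0$, the martingale contributes nothing. The density is then $r(s_0)$ propagated by the backward kernel, which does not depend on $\beta$.

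## VI. Determination of the multi-time weights

*Product statistics*

We first construct, for each $r\in\mathcal A_R$ of unit mass, a weight $G[r]$ such that
$$
\rho_n\big[G[r]\mu\big]=\prod_{j=1}^n r(z_j,t_j)\qquad\text{on }\mathcal T_2 . \tag{13}
$$
Independence will come from cutting the trajectories at short intervals. Control of the PDF is lost near each cut, and is recovered by a signed sum over the positions of the cuts.

Divide $J$ into $4M+1$ intervals of length $\omega$. Call the even-numbered ones, taken open, *slots*, and group them into $M$ consecutive pairs. A *selection* picks from each pair the first slot, the second slot, or both, with signs $+1$, $+1$ and $-1$. The sign of the selection is the product of these signs.

Given a selection, remove the middle third of each selected slot from $[-2,T+2]$. On the remaining segments take independent trajectories with the laws $Q$ of Section V. Fill the gaps with bridges of the killed process. The resulting law has density
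$$
\text{const}\times\chi_R\,
\frac{\prod_{\rm segments}\pi(V_\alpha)\,\pi(V_\beta)}{\rho_E(Z_{-2},-2)\,\prod_{\rm gaps}p_R} \tag{14}
$$
with respect to $\mu$, where each $p_R$ is evaluated at the two ends of its gap. By Eqn. (6), this is at most $C\chi_R$.

Multiply Eqn. (14) by one factor $g[r]$ for each segment, taking for $[s_0,s_1]$ the part of the segment that lies in $J$ outside the selected slots. Each factor has mean one, and each of these intervals has length at most $5\omega$.

An observation in one of these intervals involves one segment. An observation in a selected slot involves at most the two adjacent segments. Times more than $7\omega$ apart therefore involve disjoint sets of segments, and on $\mathcal T_2$ the weighted density is a product of one-time factors. Outside the selected slots the factor is $r$, by Eqn. (8). Inside a selected slot it is some other function. By the last paragraph of Section V, that function does not depend on which other slots are selected.

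Let $G[r]$ be the signed sum of these weights over all selections. The sum of the densities factorizes over the pairs, and each pair contains at most one $t_j$. If it contains none, its signs add up to one. If $t_j$ lies in one of its slots, the two choices containing that slot cancel, and the third gives $r(z_j,t_j)$. This proves Eqn. (13).

The weight $G$ is a polynomial in $r$. For $f_1,\dots,f_n\in\mathcal A_R$ of zero mass, put
$$
G_n[f_1,\dots,f_n]=\frac1{n!}\,\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}G\Big[\pi+\sum_i\epsilon_if_i\Big]\Big|_{\epsilon=0}.
$$
By Eqns. (8) and (14),
$$
|G_n[f_1,\dots,f_n]|\le C_R\,\chi_R\prod_i\|f_i\|_{C^4}. \tag{15}
$$
By Eqn. (13), the $k$-time density of $G_n\mu$ is $1/n!$ times the sum over all ways of assigning the $f_i$ to distinct arguments, with $\pi$ in the remaining ones.

*Arbitrary errors*

*Let $e=(e_n)$ be the difference of the densities of two ensembles of equal mass and speed at most $R-1$. Suppose that $e$ is smooth on $\mathcal T_1$ and that $\int e_1\,dv=0$. Then there is a weight $g$ such that $g\mu$ is regular, has zero position density on $J$, and satisfies*
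$$
\rho_n[g\mu]=e_n\quad\text{on }\mathcal T_0,\qquad |g|\le C_R\,\|e\|_l\,\chi_R , \tag{16}
$$
*where $l$ depends only on $N$.*

For smooth $f$ supported in $|v|\le R$, define
$$
If=\pi\int f\,dz,\qquad Pf=(1-I)f+\nabla_v\pi\cdot\nabla_x\Delta_x^{-1}\mathcal C(1-I)f. \tag{17}
$$
The inverse Laplacian acts here on a function of zero spatial mean. Since $\mathcal C(\nabla_v\pi\cdot\nabla_x\phi)=-\Delta_x\phi$, the function $Pf$ belongs to $\mathcal A_R$ and has zero mass. The operator $P$ is local in time and obeys $\|Pf\|_{C^k}\le C\|f\|_{C^{k+1}}$. On a time interval where $\mathcal Cf=0$, it reduces to $1-I$.

Let $\zeta_n$ be a symmetric smooth function of the times, equal to one near $\mathcal T_0$ and supported inside $\mathcal T_1$. Expand $\zeta_ne_n$ in Fourier series in a large box, and multiply each factor by a fixed velocity cutoff. This gives
$$
\zeta_ne_n=\sum_m f_{m1}\otimes\dots\otimes f_{mn},
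$$
with factors supported in $|v|\le R$. The series converges with all derivatives, and $\sum_m\prod_i\|f_{mi}\|_{C^5}\le C_R\|e\|_l$ for $l$ large enough. Set
$$
g=\sum_{n=1}^N\sum_mG_n[Pf_{m1},\dots,Pf_{mn}].
$$
The bound in Eqn. (16) follows from Eqn. (15). On $\mathcal T_2$,
$$
\rho_k[g\mu]=\sum_{\emptyset\ne A\subset\{1,\dots,k\}}\big(P^{\otimes|A|}\zeta_{|A|}e_{|A|}\big)(z_A,t_A)\prod_{j\notin A}\pi(v_j), \tag{18}
$$
which is smooth. For $k=1$ it equals $P(\zeta_1e_1)$, whose velocity integral vanishes.

Near $\mathcal T_0$ the cutoffs equal one. By Eqn. (4), the term $A$ in Eqn. (18) is then $\prod_{j\in A}(1-I_j)\prod_{j\notin A}I_j\,e_k$, where $I_j$ acts on $z_j$. The term with $A$ empty may be added, since $e_k$ has zero mass. The sum is $\prod_j\big((1-I_j)+I_j\big)e_k=e_k$, which proves Eqn. (16).

## VII. Construction of the random velocity field

*Splitting of the model ensemble*

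Choose $R_1\ge3/\omega$, and let $G_1$ be the operator of Section VI for this radius. By Section IV,
$$
P(\pi m_R)=P\big(\pi(m_R-1)\big)\to0\quad\text{in }C^\infty\quad\text{as }R\to\infty .
$$
We can therefore choose $R_2,R_3,\dots$, with $R_{k+1}\ge R_k+3$, such that for $k\ge2$
$$
W_k=\chi_{R_k}-G_1[P(\pi m_{R_k})]\quad\text{satisfies}\quad |W_k-\chi_{R_k}|\le2^{-k-3}\chi_{R_1}.
$$
The velocity integral of $P(\pi m_R)$ is $m_R-\int m_R\,dx$. Hence $W_k\mu$ is uniform, as well as regular.

Put $F_1=0$, and for $k\ge2$ put $F_k=(1-2^{-k})W_k$ and $\sigma_k=(F_k-F_{k-1})\mu$. Since the $\chi_{R_k}$ increase,
$$
F_k-F_{k-1}\ge2^{-k}\chi_{R_k}-3\cdot2^{-k-3}\chi_{R_1}\ge2^{-k-1}\chi_{R_k}. \tag{19}
$$
Each $\sigma_k$ is thus positive, uniform, regular and of speed at most $R_k+1$. As $F_k\to1$ boundedly, $\sum_k\sigma_k=\mu$.

*Transfer of the errors*

Start with $g_2=0$. Suppose that $g_k\mu$ is regular, has zero position density, and satisfies $|g_k|\le2^{-k-1}\chi_{R_k}$. By Eqn. (19), the ensemble $\nu_k=\sigma_k+g_k\mu$ is positive. It is also uniform, regular and of speed at most $R_k+1$.

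Section III provides a realizable $\lambda_k$, of the same mass and of speed at most $R_k+2\le R_{k+1}-1$, for which $e=\rho[\nu_k]-\rho[\lambda_k]$ is as small as we wish in $\|\cdot\|_l$. We take it so small that the weight $g_{k+1}$ given by Eqn. (16), with radius $R_{k+1}$, obeys $|g_{k+1}|\le2^{-k-2}\chi_{R_{k+1}}$. This closes the induction.

On $\mathcal T_0$ we have
$$
\rho_n[\lambda_k]=\rho_n[\sigma_k]+\rho_n[g_k\mu]-\rho_n[g_{k+1}\mu].
$$
The sum telescopes:
$$
\sum_{j=2}^k\rho_n[\lambda_j]=\rho_n\big[(F_k-g_{k+1})\mu\big]\longrightarrow\rho_n[\mu] \tag{20}
$$
in $L^1$, for every tuple of times in $\mathcal T_0$.

The masses of the $\lambda_k$ add up to one. Pick $k$ with these probabilities, and then draw $u$ from the random field realizing $\lambda_k$. Every realization is smooth and divergence free, and Eqn. (20) gives Eqn. (3).

By incompressibility, $X_{t_1}$ is uniform and independent of $u$. Equation (3) thus gives the statistics of a release at almost every $x_1$. Both sides are continuous in $x_1$ when integrated against a continuous compactly supported function of the other variables. The equality therefore holds for every $x_1$, and the main result is proved.

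## VIII. Transport properties and non-uniqueness

*Mean concentration and Eulerian statistics*

Integrating Eqn. (3), with $n=2$, over the velocities gives the mean concentration from a point release. For any source distributed in space and time, the model concentration is therefore exact for all material older than $\delta$.

Thomson's model for inhomogeneous Gaussian turbulence [1] satisfies (H1) and (H2) whenever the mean flow $\bar u$ is smooth and divergence free, and the Reynolds tensor $\mathsf R$ and the dissipation are smooth and positive. Its drift is quadratic, and $(v-\bar u)\cdot\mathsf R^{-1}(v-\bar u)$ serves as a Lyapunov function. The case $n=1$ then gives an exactly incompressible field having exactly this mean, Reynolds tensor and PDF. The same holds for any non-Gaussian PDF that admits a model obeying our assumptions.

*The model of Olla and Paradisi*

In dimensionless units, the isotropic tracer model of [6] is
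$$
B^{ij}=2\Big[(1+\gamma|v|)\,\delta^{ij}-\gamma\,\frac{v^iv^j}{3|v|}\Big],\qquad a=-\tfrac12Bv,
$$
where $\gamma$ is the ratio of eddy lifetime to rotation time. The tensor $B$ has a corner at $v=0$, which we remove by convolution with an arbitrarily narrow smooth kernel. This preserves $\partial_{v^j}B^{ij}=0$, so the drift $-\frac12Bv$ remains well mixed for the Gaussian PDF, and the main result applies. In the resulting field, the Markovian approximation makes no error in the Lagrangian correlation function at any lag between $\delta$ and $T$.

*Non-uniqueness*

Every drift obeying (H1) and (H2) is realizable. For example, $B^{ij}=2\delta^{ij}$ and $a=-v+\Omega\times v$ preserve the standard Gaussian for every constant vector $\Omega$. The velocity components normal to $\Omega$ have correlation $e^{-t}\cos|\Omega|t$. However fast these trajectories spiral, they have the statistics of tracers in an incompressible flow, at all lags between $\delta$ and $T$.

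Selection rules such as the spin conditions of [2–4] may well describe real turbulence. They cannot, however, be deduced from incompressibility together with $\rho_E$ and $B$. They require further information on the dynamics or on the spatial structure of the flow.

## IX. Conclusions

We have shown that the well-mixed condition guarantees the existence of an underlying incompressible random field. The approximate relation between fields and models proposed in [6] becomes an equality of all multi-time PDFs above an arbitrary cutoff. It also extends from the models generated by fields with additive noise to all well-mixed models satisfying (H1) and (H2). The proof applies without change in two dimensions.

The result concerns existence, and single tracers in a periodic box over a finite time. The construction is not an efficient generator of synthetic turbulence, and the field need not be stationary or solve the Navier–Stokes equations. Walls and solid particles are not treated. We also do not prescribe the spatial structure functions. The question raised in [6] is thus answered for fixed Lagrangian coefficients and one-point PDF, but remains open if the local spatial structure is fixed as well. It is also open whether a field that is merely continuous in time can achieve $\delta=0$.

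## Appendix A: Layered flows

We prove the first statement of Section III. The use of thin layers is familiar from convex integration [21], and that of permutations of small cubes from [12,22].

*Reduction to finitely many streams*

A *stream* is a smooth positive density $\vartheta$ together with a smooth velocity field $U$, such that $\partial_t\vartheta+\nabla\cdot(\vartheta U)=0$. Its trajectories define an ensemble.

Take a smooth, strictly positive probability density $\phi$ on $\mathbb T$, concentrated near zero, and independent samples $X_1,\dots,X_m$ from $\nu$. Let $\varrho=m^{-1}\sum_i\phi(x-X_i(t))$. Uniformity of $\nu$ gives $\langle\varrho\rangle=1$ and $\langle\partial_t\varrho\rangle=0$. By the law of large numbers for continuous random functions, $\varrho\to1$ and $\partial_t\varrho\to0$ uniformly as $m\to\infty$. The empirical law of the samples also tends to $\nu$ in $D$.

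Fix a small $\epsilon$, then a large sample, and smooth its paths. Introduce the streams
$$
\vartheta_i=\frac{1-\epsilon}{m}\,\phi(x-X_i),\quad U_i=\dot X_i;\qquad 
\vartheta_0=1-(1-\epsilon)\varrho,\quad \vartheta_0U_0=(1-\epsilon)\nabla\Delta^{-1}\partial_t\varrho .
$$
For large $m$, $\vartheta_0\ge\epsilon/2$ and $U_0$ is uniformly small. The densities add up to one, the speeds are at most $R$, and the total ensemble is close to $\nu$.

It now suffices to merge two streams into a single one of density $\vartheta_1+\vartheta_2$, with an arbitrarily small change in $D$ and an arbitrarily small increase of the maximal speed. After $m$ such operations the density is one, so the velocity is divergence free.

*Two streams*

By Moser's theorem [23], a diffeomorphism makes the initial total density constant. We then pass to coordinates carried by the mass-weighted mean velocity. Velocities transform affinely, so the segment $[U_1,U_2]$ at each point is preserved. After normalization, the streams have densities $\vartheta$ and $1-\vartheta$, with
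$$
U_1=j/\vartheta,\qquad U_2=-j/(1-\vartheta),\qquad \partial_t\vartheta+\nabla\cdot j=0 .
$$
We seek a divergence-free $u$, uniformly close to the segment $[U_1,U_2]$, and a set $E_t$ transported by $u$, with two properties. The indicator of $E_t$ is initially weakly close to $\vartheta$. The field $u$ is close in space-time $L^1$ to $U_1$ on $E_t$ and to $U_2$ outside it. Volume preservation and Gronwall's inequality, with the fixed Lipschitz constants of $U_1$ and $U_2$, then give closeness in $D$.

*Reduction to fluxes of fixed direction*

Take a smooth 1-periodic function with values in $[0,1]$, vanishing near the integers, whose average over the $n$ shifts by multiples of $1/n$ equals $1-1/n$. One minus a suitable element of a partition of unity will do. Products in the three coordinates, rescaled to a period $\ell$ with $1/\ell$ an integer, give $n^3$ cutoffs $b_k$. Each vanishes near the faces of a tiling by cubes of side $\ell$, and their average is $c=(1-1/n)^3$.

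Divide $J$ into short cycles. Let $\bar j$ be the time average of $j$ over a cycle. Let $\bar j_k$ equal, on each cube of the $k$-th tiling, the value of $\bar j$ at its centre. Give each $k$ an equal share of the cycle, and divide that share as follows:

- one step, of relative duration $1-\epsilon$, with flux $b_k\bar j_k/[c(1-\epsilon)]$;
- three steps, each of relative duration $\epsilon/6$, whose fluxes are the three Cartesian parts of $6b_k(\bar j-\bar j_k)/(c\epsilon)$;
- pauses with zero flux, one after each step, filling the remaining time.

The resulting flux $\tilde j$ has the same integral as $j$ over every cycle. Choose $n$ large and $\epsilon$ small, then $\ell\ll\epsilon$, and then the cycles short. Then $\tilde j$ is close to $j$ in $L^1$ and uniformly close to the segment $[0,j]$. The solution of $\partial_t\tilde\vartheta+\nabla\cdot\tilde j=0$, with the same initial value as $\vartheta$, agrees with $\vartheta$ at the ends of the cycles and is uniformly close to it in between.

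*The flow during a step*

In each cube the flux has a fixed direction and a signed amplitude $f(x)$ that vanishes near the faces. Take Cartesian coordinates $(s,y,y')$ with $s$ along this direction. Cut the cube into slabs $y_0\le y<y_0+\kappa$, and in each slab freeze $y=y_0$ in $f$ and $\tilde\vartheta$. With $r=(y-y_0)/\kappa$, set
$$
\Psi=\kappa f\,\min\Big\{\frac r{\tilde\vartheta},\ \frac{1-r}{1-\tilde\vartheta}\Big\},\qquad u=(\partial_y\Psi,\,-\partial_s\Psi,\,0). \tag{A1}
$$
This field is divergence free, and it vanishes near the faces for small $\kappa$. The slab boundaries are material, because $\Psi=0$ on them. The interface $r=\tilde\vartheta$ is material too, because $\Psi=\kappa f$ there and $\partial_t\tilde\vartheta+\partial_sf=0$. Up to $O(\kappa)$, the velocity is $\tilde j/\tilde\vartheta$ on the layered set $\{r<\tilde\vartheta\}$ and $-\tilde j/(1-\tilde\vartheta)$ on its complement.

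*The flow during a pause*

The layered sets before and after a pause have the same local volume fraction $\tilde\vartheta$. Tile $\mathbb T$ with cells of side $n_1\kappa$, and divide each into $n_2^3$ subcubes. Away from the faces, the volume fraction of either set in a cell is $\tilde\vartheta+O(1/n_1)+o(1)$ as $\kappa\to0$. A fraction $O(n_1/n_2)$ of the subcubes is cut by layer boundaries. For $1\ll n_1\ll n_2$, a permutation of the subcubes within each cell therefore maps one set to the other, up to an arbitrarily small volume.

Two adjacent subcubes can be exchanged, up to an arbitrarily small volume, by a smooth incompressible half-turn along nested closed streamlines in their union. Such exchanges generate all permutations. Only finitely many permutations occur for fixed $n_2$, so after scaling the velocities during the pause are $O(\kappa)$.

The number of pauses was fixed before $n_1$ and $n_2$, and the flow preserves volume. The transported set $E_t$ thus stays arbitrarily close in volume to the layered set during every step. Since $0\in[U_1,U_2]$, all the required properties hold for small $\kappa$.

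It remains to smooth $u$ by convolution in space and time. This preserves incompressibility and closeness to the segment. During each step, almost every trajectory stays at a positive distance from the material discontinuity surfaces. Trajectories and velocities therefore converge almost everywhere as the smoothing is removed, and hence in $D$.

## Appendix B: Regularity of the truncated ensemble

For ordered times, the Markov property gives
$$
\rho_n[\chi_R\mu]=f_R(z_1,t_1)\prod_{j=1}^{n-1}p_R(z_j,t_j;z_{j+1},t_{j+1})\;h_R(z_n,t_n). \tag{B1}
$$
Here $f_R\le\rho_E$ is the density of the surviving particles, and $h_R\le1$ is the probability of surviving until $T+2$. For $|v|<R+1$ they solve
$$
(\partial_t-L^*+K)f_R=0,\qquad (\partial_t+L-K)h_R=0, \tag{B2}
$$
and $p_R$ solves one of these equations in each argument.

Put $d=\min(1,R+1-|v|)$ and $\Lambda=(1+|v|)/d$. For every $k$ there are constants $C$ and $A$, independent of $R$, such that any solution $F$ of either equation obeys
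$$
|\partial^kF(z,t)|\le C\Lambda^A\int_{\mathcal N}|F|, \tag{B3}
$$
where $\mathcal N$ is the neighbourhood of $(z,t)$ of radius $\min(d/2,\delta/8)$.

To see this, use near a point $(z_0,t_0)$ the variables
$$
t=t_0+\epsilon^2t',\qquad v=v_0+\epsilon B_0^{1/2}v',\qquad x=x_0+\epsilon^2t'v_0+\epsilon^3B_0^{1/2}x',
$$
where $B_0=B(z_0,t_0)$. Take for $\epsilon$ a small constant times a sufficiently large negative power of $\Lambda$. By (H1), the equations then have transport part $\partial_{t'}+v'\cdot\nabla_{x'}$, noise tensor close to the identity, and coefficients uniformly bounded together with any prescribed number of derivatives. Hörmander's interior estimate [16], which bounds derivatives by a local $L^1$ norm, is uniform over such a family. Scaling back gives Eqn. (B3).

Since all moments of $\rho_E$ are bounded, Eqn. (B3) implies, for every $m$,
$$
|\partial^kf_R|\le C_{k,m}\,\Lambda^A(1+|v|)^{-m}. \tag{B4}
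$$

Next consider a particle starting at small $d$. By (H1) and the moment bounds for stopped Itô integrals, the probability that its velocity changes by $d/2$ within a time $d^3$ is at most $C_m(1+|v|)^{A_m}d^m$, for every $m$. If it does not, then $K\ge(3d/2)^{-4}$ throughout that time, and the weight is at most $e^{-c/d}$. The probability of surviving for a time $\delta/4$ is therefore at most
$$
C_m(1+|v|)^{A_m}d^m\qquad\text{for every }m. \tag{B5}
$$

Apply Eqn. (B3) to $h_R$, and to $p_R$ in each argument. On $\mathcal T_2$, their derivatives vanish faster than any power of $d$ at the starting point, and those of $p_R$ grow at most as a power of $1/d$ at the arrival point. Every $z_j$ in Eqn. (B1) is the starting point of one factor. The product thus extends smoothly by zero beyond $|v_j|=R+1$, which proves regularity.

For $n=1$, choose first $m$ in Eqn. (B5) to cancel the negative powers of $d$, and then $m$ in Eqn. (B4) large. This gives
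$$
|\partial^k(f_Rh_R)|\le C_k(1+|v|)^{-4}
$$
uniformly in $R$. The functions $m_R=\int f_Rh_R\,dv$ are hence bounded in every $C^k(\mathbb T\times J)$. They tend to $1$ in $L^1$ because $\chi_R\to1$, and so in every $C^k$ by the Arzelà–Ascoli theorem.
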